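\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\Un}{\mathbin{\mathcal{U}}}
\newcommand{\Up}{\mathbin{\mathcal{U}^{+}}}
\newcommand{\Nx}{{\bigcirc}}
\newcommand{\Dp}{\Diamond^{+}}
\newcommand{\Bp}{\Box^{+}}
\newcommand{\m}[1]{\mathit{#1}}
\newcommand{\last}{\m{last}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Cf}{\mathfrak{C}}
\newcommand{\Ff}{\mathfrak{F}}
\newcommand{\Hf}{\mathfrak{H}}
\newcommand{\If}{\mathfrak{I}}
\newcommand{\Jf}{\mathfrak{J}}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\FP}[1]{\mathsf{F}_{#1}}
\newcommand{\IP}[1]{\mathsf{I}_{#1}}
\newcommand{\TALC}{T_{\mathcal U}\mathcal{ALC}}
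\newcommand{\ExpSpace}{\textsc{ExpSpace}}
\newcommand{\ExpTime}{\textsc{ExpTime}}

\title{First-order Safety and Finite Traces\\[2pt]
\large Effective Syntax, Decidability, and Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A temporal formula is \emph{safe} if each of its violations is witnessed by a finite trace. In propositional linear temporal logic, a simple grammar generates all safe formulas up to equivalence. We prove that first-order temporal logic has no such grammar: no recursively enumerable set of safe sentences expresses all safe sentences. The same holds for co-safety, for liveness, and for each of the four properties by which Artale, Mazzullo and Ozaki relate finite and infinite traces. For safety, the failure occurs already with unary predicates and two free variables under temporal operators. This is optimal: with one free variable, that is, in the monadic monodic fragment, we show that safety is decidable and \ExpSpace-complete. On finite domains, this extends to the two-variable monodic fragment. By contrast, liveness and the four trace properties are not recursively enumerable even in the one-variable fragment. Finally, we solve an open problem by showing that temporal $\mathcal{ALC}$ with global concept inclusions is \ExpSpace-complete on finite traces, although it is \ExpTime-complete on infinite ones.
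\end{abstract}

\section{Introduction}

First-order temporal logic is used to specify systems that handle unboundedly many objects, such as databases, business processes and planning domains. Specifications usually speak about infinite traces, while a monitor or a planner only sees finite ones. It is thus a basic problem to identify the formulas for which finite traces are enough. The standard notion is \emph{safety}~\cite{AS}: every trace that violates the formula has a finite prefix after which the violation cannot be avoided. For instance, with $\Box$ for \emph{always in the future} and $\Bp$ for its reflexive version, the sentence
\begin{equation}\label{eq:one}
\Bp\forall x\,(\m{Paid}(x)\to\Box\neg\m{Paid}(x))
\end{equation}
says that no invoice is paid twice, and it is safe.

In propositional linear temporal logic (LTL), safety is decidable~\cite{Sistla}. Moreover, the safe formulas are, up to equivalence, those in negation normal form that use only \emph{next} and \emph{release}~\cite{Sistla,CMP}. With quantifiers, the operators are no longer a reliable guide. The sentence
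\begin{equation}\label{eq:two}
\exists x\,\Bp\neg\m{Paid}(x)
\end{equation}
has this shape, but it is unsafe, since infinitely many invoices can be paid one after another. The sentence
\begin{equation}\label{eq:three}
\Bp\neg\m{audit}\ \lor\ \exists x\,\big(\m{Due}(x)\land(\neg\m{audit}\Up(\m{audit}\land\m{Paid}(x)))\big)
\end{equation}
does not have this shape, but it is safe, since the first audit settles it.

Artale, Mazzullo and Ozaki~\cite{AMO} compare the finite and the infinite trace semantics through four related properties, $\FP\exists$, $\FP\forall$, $\IP\exists$ and $\IP\forall$. Each of them allows equivalences to be transferred from one semantics to the other. They give grammars that guarantee these properties, and propose to look for conditions that are necessary as well as sufficient. First-order monitoring likewise relies on syntactic fragments that guarantee safety~\cite{BKMZ}. We ask whether any such fragment can be complete. Undecidability alone does not answer this question: validity is undecidable, and yet every valid sentence is equivalent to $\top$.

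Our results are summarised in Table~\ref{tab:res}. After discussing related work in Section~\ref{sec:rel} and fixing definitions in Section~\ref{sec:pre}, we proceed as follows.

In Section~\ref{sec:syn}, we prove that none of safety, co-safety, liveness, $\FP\exists$, $\FP\forall$, $\IP\exists$ and $\IP\forall$ has an \emph{effective syntax}: every recursively enumerable (r.e.) set of sentences with the property misses, even up to equivalence, some sentence with the property. For safety, the missed sentence can be taken monadic, with at most two free variables in each temporal subformula.

In Section~\ref{sec:dec}, we turn to \emph{monodic} fragments, where temporal subformulas have at most one free variable. We show that safety is \ExpSpace-complete for monadic monodic sentences and, on finite domains, also for two-variable monodic ones. The four trace properties and liveness are instead not r.e., already with one variable. Thus one can decide whether \emph{every violation} of a one-variable sentence has a bad prefix, but not whether a bad prefix \emph{exists}. We also determine the complexity of the temporal description logic $\TALC$ with global concept inclusions on finite traces, which is left open in~\cite{AMO}.

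Section~\ref{sec:app} draws consequences for runtime verification, and Section~\ref{sec:con} states the remaining questions.

\begin{table}[t]
\centering\small
\caption{Semantic properties in fragments of first-order temporal logic (Theorems~\ref{thm:main}, \ref{thm:safe} and~\ref{thm:undec}).}
\label{tab:res}
\begin{tabular}{lccc}
\toprule
 & one-variable, & two-variable & full\\
 & monadic monodic & monodic & logic\\
\midrule
safety, co-safety & \ExpSpace-complete & \ExpSpace-complete & no effective syntax\\
 & & on finite domains & \\
liveness, $\FP\exists$, $\FP\forall$ & not r.e. & not r.e. & no effective syntax\\
$\IP\exists$, $\IP\forall$ & not r.e. & not r.e. & no effective syntax\\
\bottomrule
\end{tabular}
\end{table}

\section{Related Work}\label{sec:rel}

Safety in LTL has several exact descriptions: by \emph{next} and \emph{release}~\cite{Sistla,CMP}, by formulas $\Bp\pi$ with $\pi$ a past formula~\cite{LPZ}, and by a fragment of the first-order logic of order~\cite{CGGMT}. Ro\c{s}u~\cite{Rosu} observes that no formalism expresses all safety properties, since there are uncountably many. Our result concerns only those that first-order temporal logic itself defines.

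In the first-order case, the closest work is~\cite{AMO}, together with that of Chomicki and Niwi\'nski~\cite{CN}. The latter study whether a given finite history extends to a model of a constraint. They show that this is undecidable in general and decidable for universal safety formulas. Fragments suited to monitoring are studied in~\cite{BKMZ,CDMP}. Monodic fragments were introduced by Hodkinson, Wolter and Zakharyaschev~\cite{HWZ}, whose surrogates for temporal subformulas we use. We are not aware of an earlier decision procedure for safety in these fragments.

Syntactic counterparts of semantic properties are also sought in finite model theory~\cite{AG,DS}, and an impossibility result of the kind proved here is known for finite database queries~\cite{ST}. Three of our proofs adapt existing ideas. Claim~\ref{cl:code} is an instance of Louveau's separation theorem~\cite{Louveau}, for which we give the short standard argument. Section~\ref{sec:inf} exploits the limited ability of temporal formulas to compare distant states, first shown by Abiteboul, Herr and Van den Bussche~\cite{AHV}. The reduction in Section~\ref{sec:dl} is close to the lower bound for alternating automata over a one-letter alphabet~\cite{JS}.

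\section{First-order Temporal Logics}\label{sec:pre}

We work with the language and the semantics of~\cite{AMO}.

\subsection{Syntax}

Formulas are built from atoms $P(\bar\tau)$, whose terms are variables or constants, by $\neg$, $\land$, $\exists x$ and the \emph{until} operator $\Un$. Predicates may have any arity, including $0$. There is no equality. We write $\Nx\varphi$ for $\bot\Un\varphi$, $\Diamond\varphi$ for $\top\Un\varphi$, $\Box\varphi$ for $\neg\Diamond\neg\varphi$, and $\last$ for $\neg\Nx\top$. The reflexive until $\varphi\Up\psi$ is $\psi\lor(\varphi\land(\varphi\Un\psi))$, and $\Dp$, $\Bp$ are derived from it in the same way.

A formula is \emph{monadic} if its predicates have arity at most $1$. It is \emph{monodic} if each subformula $\psi_1\Un\psi_2$ has at most one free variable. The \emph{one-variable} and \emph{two-variable} fragments bound the number of variables.

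\subsection{Semantics}

A \emph{trace} is a non-empty finite or infinite sequence of first-order structures, indexed by the \emph{instants} $0,1,\dots$, with a common domain and a common interpretation of the constants. The formula $\psi_1\Un\psi_2$ holds at $t$ if $\psi_2$ holds at some instant $t'>t$ and $\psi_1$ holds strictly between $t$ and $t'$. A trace satisfies a sentence if the sentence holds at $0$. We use $\Ff$ for finite and $\If$ for infinite traces. The set of finite prefixes of $\If$ is $\m{Pre}(\If)$, and the set of infinite traces with prefix $\Ff$ is $\m{Ext}(\Ff)$.

We use two standard facts. First, let $\pi$ be a surjection from a set $\Delta'$ onto the domain of a trace. The \emph{pullback} along $\pi$ has domain $\Delta'$, interprets each predicate at each instant by its preimage, and interprets each constant by a fixed element of its preimage. As there is no equality, a formula holds of $\bar d$ in the pullback iff it holds of $\pi(\bar d)$ in the original trace. Second, by the L\"owenheim--Skolem theorem, satisfiability on finite or on infinite traces can be tested on countable domains. In particular, equivalence of sentences is a $\Pi^1_1$ relation.

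\subsection{Semantic Properties and Effective Syntax}

A finite trace $\Ff$ is a \emph{bad prefix} for a sentence $\varphi$ if no trace in $\m{Ext}(\Ff)$ satisfies $\varphi$. We call $\varphi$ \emph{safe} if every infinite trace that violates it has a bad prefix, \emph{co-safe} if $\neg\varphi$ is safe, and \emph{live} if it has no bad prefix~\cite{AS}. For $Q\in\{\exists,\forall\}$, the \emph{finite} and \emph{infinite trace properties} of~\cite{AMO} are
\begin{align*}
\FP Q:&\quad\text{for all }\Ff,\quad \Ff\models\varphi\iff Q\,\If\in\m{Ext}(\Ff).\ \If\models\varphi;\\
\IP Q:&\quad\text{for all }\If,\quad \If\models\varphi\iff Q\,\Ff\in\m{Pre}(\If).\ \Ff\models\varphi.
\end{align*}
Negation exchanges $\FP\exists$ with $\FP\forall$, and $\IP\exists$ with $\IP\forall$. A property holds \emph{on finite domains} if its definition is met when only traces with a finite domain are considered.

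An \emph{effective syntax} for one of these properties is an r.e.\ set $\mathcal S$ of sentences with the property such that every sentence with the property is equivalent to a member of $\mathcal S$. Equivalence refers to the traces on which the property evaluates the sentence: infinite traces for safety, co-safety and liveness, and both kinds for $\FP Q$ and $\IP Q$. The translation into $\mathcal S$ need not be computable. The restriction to sentences is harmless, since free variables in $\mathcal S$ could be replaced by a constant.

\section{Finite vs.\ Infinite Traces: No Syntactic Characterisation}\label{sec:syn}

In this section we prove our main result. Up to negation, it consists of Propositions~\ref{prop:safety}, \ref{prop:fin} and~\ref{prop:inf}.

\begin{theorem}\label{thm:main}
In first-order temporal logic, none of safety, co-safety, liveness, $\FP\exists$, $\FP\forall$, $\IP\exists$ and $\IP\forall$ has an effective syntax.
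\end{theorem}

\subsection{Safety}\label{sec:nosafe}

We show that a single hyperarithmetical oracle suffices to monitor all members of an r.e.\ set of safe sentences on a certain family of traces. We then find a safe sentence that this oracle cannot monitor.

Fix unary predicates $N,P$ and a nullary predicate $p$. An infinite trace is \emph{counting} if the following hold.
\begin{itemize}
\item[(C1)] At every instant some element satisfies $N$, and no element satisfies $N$ at two instants. An element that satisfies $N$ at $i$ is a \emph{name} of $i$.
\item[(C2)] A name of $i$ satisfies $P$ at $t$ iff the $i$-th bit of $t$ is $1$.
\end{itemize}
Let $\m{set}(\If)$ be the set of instants of $\If$ at which $p$ holds.

\begin{lemma}\label{lem:arith}
Let $\eta(X)$ be a sentence of first-order arithmetic with a set parameter $X$. One can compute a constant-free monadic sentence $\varphi_\eta$, with at most two free variables in each temporal subformula, such that $\If\models\varphi_\eta$ iff $\If$ is counting and $\eta(\m{set}(\If))$ is true.
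\end{lemma}

\begin{proof}
Condition (C1) is $\Bp(\exists xN(x)\land\forall x(N(x)\to\Box\neg N(x)))$. The names are defined by $\Dp N(x)$. For names, put
\[
x<y:=\Dp(N(x)\land\Diamond N(y)),\quad
\m{Bit}(x,y):=\Dp(P(x)\land N(y)),\quad
x\in X:=\Dp(N(x)\land p).
\]
Naming the same instant is definable from $<$. Given (C1), an induction on $t$ shows that (C2) amounts to two first-order conditions on names. If $y$ names $0$, then $\m{Bit}(x,y)$ fails. If $y$ and $y'$ name consecutive instants, then $\m{Bit}(x,y')$ differs from $\m{Bit}(x,y)$ exactly when $\m{Bit}(z,y)$ holds for all $z<x$. Finally, addition and multiplication are first-order definable from the order and the bit predicate~\cite[Chapter~1]{Imm}. So $\eta$ can be rewritten using the three formulas above, with quantifiers restricted to names.
\end{proof}

We need three classical facts of hyperarithmetic theory~\cite[Part~A]{Sacks}.
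\begin{itemize}
\item[(H1)] For each $\Pi^1_1$ set $B\subseteq\Nat$ there is a computable sequence of trees $T_e\subseteq\Nat^{<\omega}$ such that $e\in B$ iff $T_e$ is well-founded.
\item[(H2)] If $R\subseteq B\subseteq\Nat$, where $R$ is $\Sigma^1_1$ and $B$ is $\Pi^1_1$, then $R\subseteq D\subseteq B$ for some $\Delta^1_1$ set $D$.
\item[(H3)] For each $\Delta^1_1$ set $D$ there is an arithmetical $\eta(X)$ with exactly one solution, and this solution is not computable from $D$.
\end{itemize}
For (H3), recall that $D$ is computable from one of Kleene's $H$-sets, that the jump of an $H$-set is an $H$-set, and that every $H$-set is a $\Pi^0_2$ singleton.

\begin{proposition}\label{prop:safety}
For every r.e.\ set $\mathcal S$ of safe sentences there is a safe monadic sentence, with at most two free variables in each temporal subformula, that is not equivalent on infinite traces to any member of $\mathcal S$.
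\end{proposition}

\begin{proof}
We identify subsets of $\Nat$ with binary sequences, and write $X|n$ for the prefix of $X$ of length $n$. For $X\subseteq\Nat$, let $\Cf_X$ be the counting trace with domain $\Nat$ in which $i$ is the name of $i$ and $\m{set}(\Cf_X)=X$. All other predicates are empty, and all constants denote $0$. For a sentence $\theta$, put $M_\theta=\{X\mid\Cf_X\models\theta\}$. The statement $X\in M_\theta$ is arithmetical in $X$, uniformly in $\theta$, so it is a $\Delta^1_1$ relation of $\theta$ and $X$.

\begin{claim}\label{cl:code}
There is a $\Delta^1_1$ set $D$ of pairs of a sentence and a binary word such that, for all $\theta\in\mathcal S$ and $X\subseteq\Nat$, we have $X\notin M_\theta$ iff $(\theta,X|n)\in D$ for some $n$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:code}]
Let $B$ consist of the pairs $(\theta,s)$ such that $\theta\in\mathcal S$ and no sequence in $M_\theta$ extends $s$. This set is $\Pi^1_1$. If $\theta\in\mathcal S$ and $X\notin M_\theta$, then $\Cf_X$ has a bad prefix, and so
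\begin{equation}\label{eq:cover}
(\theta,X|n)\in B\quad\text{for some }n.
\end{equation}
Take trees $T_{\theta,s}$ for $B$ as in (H1). Write $T\trianglelefteq T'$ if some map from $T$ to $T'$ preserves proper extension of sequences. This is a $\Sigma^1_1$ condition. It always holds if $T'$ is ill-founded. If $T'$ is well-founded, it holds iff $T$ is well-founded and its rank is at most that of $T'$.

Let $R$ consist of the pairs $(\theta,s)$, with $\theta\in\mathcal S$, for which some $X\notin M_\theta$ extends $s$ and satisfies $T_{\theta,s}\trianglelefteq T_{\theta,X|n}$ for all $n$. Then $R$ is $\Sigma^1_1$. By~\eqref{eq:cover}, one of the trees $T_{\theta,X|n}$ is well-founded, and hence so is $T_{\theta,s}$. Thus $R\subseteq B$, and (H2) gives a $\Delta^1_1$ set $D$ between them.

If $(\theta,X|n)\in D$, then $X\notin M_\theta$, as $D\subseteq B$. Conversely, let $X\notin M_\theta$. Among the prefixes $s$ of $X$ with $(\theta,s)\in B$, choose one for which $T_{\theta,s}$ has least rank. Then $(\theta,s)\in R\subseteq D$.
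\end{proof}

Apply (H3) to $D$, obtaining $\eta$ with unique solution $K$. The models of $\varphi_\eta$ are the counting traces $\If$ with $\m{set}(\If)=K$. Any other infinite trace violates (C1), (C2) or this equation at one or two particular instants, and each prefix containing these instants is bad. So $\varphi_\eta$ is safe.

Suppose that $\varphi_\eta$ is equivalent to some $\theta\in\mathcal S$. Then $M_\theta=\{K\}$. By Claim~\ref{cl:code}, $K$ is the only infinite branch of a binary tree computable from $D$. By K\"onig's lemma, for each $n$ there is a level of this tree at which all nodes extend the same word of length $n$, and this word is $K|n$. Hence $K$ is computable from $D$, a contradiction.
\end{proof}

The only assumption used about the language of $\mathcal S$ is that satisfaction on the traces $\Cf_X$ is $\Delta^1_1$. So the proposition remains true if $\mathcal S$ may use equality, past operators or metric operators. Since all relations in $\Cf_X$ are finite, it also holds for temporal databases, that is, for traces with an infinite domain and finite relations at each instant.

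\subsection{Liveness and the Finite Trace Properties}

Here a comparison of complexities is enough.

\begin{proposition}\label{prop:fin}
Neither liveness nor $\FP\exists$ has an effective syntax.
\end{proposition}

\begin{proof}
If a property has an effective syntax $\mathcal S$, then a sentence has the property iff it is equivalent to a member of $\mathcal S$. This is a $\Pi^1_1$ condition. It thus suffices to show that both properties are $\Sigma^1_1$-hard.

Let $\m{Inf}$ say that some fixed binary predicate is irreflexive, transitive and serial. For an arithmetical $\eta(X)$, put $\lambda_\eta=\neg\m{Inf}\lor\Diamond\varphi_\eta$. If $\eta$ has no solution, then each finite trace satisfying $\m{Inf}$ is a bad prefix. Suppose that $\eta$ has a solution $X$. A finite trace that violates $\m{Inf}$ is clearly not bad. One that satisfies $\m{Inf}$ has an infinite domain, so it can be continued by a pullback of $\Cf_X$, and is not bad either. Hence $\lambda_\eta$ is live iff $\exists X\,\eta(X)$, which is a $\Sigma^1_1$-complete problem.

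The sentence $\Dp\last\lor\lambda_\eta$ holds on all finite traces and agrees with $\lambda_\eta$ on infinite ones. So it is $\FP\exists$ iff $\lambda_\eta$ is live.
\end{proof}

\subsection{The Infinite Trace Properties}\label{sec:inf}

For $\IP\exists$ we construct a family of finite traces and a family of infinite traces. Each family has a decidable theory, but it is undecidable whether a member of the first is a prefix of a member of the second.

\begin{proposition}\label{prop:inf}
The property $\IP\exists$ has no effective syntax. The same holds on finite domains.
\end{proposition}

\begin{proof}
An instance of Post's correspondence problem consists of non-erasing morphisms $g,h$ from words over $\Gamma$ to words over a disjoint alphabet $\Gamma'$. A solution is a word $u$ with $g(u)=h(u)$, where we may require $|u|\geq2$. The unsolvable instances are not r.e.~\cite{Post}. Fix an instance.

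Let the non-temporal sentence $\m{Grid}$ state the following.
\begin{itemize}
\item The predicates $\preceq_1$ and $\preceq_2$ are total preorders, whose classes are called \emph{rows} and \emph{columns}. Every row meets every column.
\item The predicate $\preceq$ is their lexicographic combination, rows first. Its classes are called \emph{cells}, and its strict part is written $\prec$.
\item Unary predicates $L_a$ assign one letter of $\Gamma$ to each row and one letter of $\Gamma'$ to each column.
\item The unary predicate $C$ is empty.
\end{itemize}
If there are finitely many cells, the rows spell a word $u$ and the columns spell a word $v$. For $f\in\{g,h\}$, let $W_{f,u}$ be the set of pairs $(i,j)$ such that position $j$ of $f(u)$ lies in the image of the $i$-th letter of $u$. There is a first-order sentence $\m{Match}_f(W)$, with a unary predicate $W$, that holds in such a finite grid iff $v=f(u)$ and $W$ is the union of the cells in $W_{f,u}$. It says that $W$ is a union of cells, that these cells form the graph of a monotone map from columns to rows, and that the columns mapped to a row with letter $a$ spell $f(a)$.

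The predicate $C$ serves as a binary counter whose digits are the cells. Define
\begin{align*}
\m{full}&=\forall x\,C(x),\qquad\qquad \m{top}=\exists x\,(C(x)\land\forall y\ y\preceq x),\\
\m{go}&=\neg\last\land\neg\m{full}\land\forall x\forall y\,(x\preceq y\leftrightarrow\Nx\,x\preceq y)\\
&\qquad\land\forall x\,\big(\Nx C(x)\leftrightarrow\neg(C(x)\leftrightarrow\forall y(y\prec x\to C(y)))\big).
\end{align*}
The \emph{stop} of a trace is the first instant at which $\m{go}$ fails. The formula $@\chi=\m{go}\Up(\neg\m{go}\land\chi)$ says that the stop exists and that $\chi$ holds there. With a further unary predicate $A$, let
\[
\varphi=\m{Grid}\ \land\ @\m{top}\ \land\ \big(@\m{full}\to\neg\m{Match}_h(@A)\big)\ \land\ \big(@(\last\land\neg\m{full})\to\m{Match}_g(@C)\big).
\]
Here $\m{Match}_h(@A)$ has $@A(x)$ in place of each atom $W(x)$, and similarly for $@C$.

\begin{claim}\label{cl:ie}
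If the instance has no solution, then $\varphi$ is $\IP\exists$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:ie}]
If $\If\models\varphi$, then $\If$ has a stop $s$. The prefix ending at $s+1$ has the same stop, which is not its last instant. So it satisfies $\varphi$.

Conversely, let $\Ff\in\m{Pre}(\If)$ satisfy $\varphi$, and let $s$ be its stop. If $s$ is not the last instant of $\Ff$, or if $\m{full}$ holds at $s$, then $\If$ has the same stop and satisfies $\varphi$. Otherwise $\Ff$ satisfies $\m{Match}_g(@C)$. By induction on $t\leq s$, the value of $C$ at $t$ is a finite union of cells, each with finitely many cells below it. As $\m{top}$ holds at $s$, there are finitely many cells. Hence $v=g(u)$. Since the instance has no solution, $v\neq h(u)$, so $\m{Match}_h$ fails for every set. In $\If$, the counter keeps increasing as long as $\m{go}$ holds, and $\m{go}$ fails at the latest when $\m{full}$ holds. So $\If$ has a stop, and $\m{top}$ still holds there. Thus $\If\models\varphi$.
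\end{proof}

For $f\in\{g,h\}$ and $|u|\geq2$, consider the following infinite trace with domain $[1,|u|]\times[1,|f(u)|]$. The predicates $\preceq_1$, $\preceq_2$ and $L_a$ describe $u$ and $f(u)$ at instant $0$, and are empty afterwards. The predicate $\preceq$ is always the lexicographic order. The counter $C$ runs from the empty set to the whole domain and then stays there. The predicate $A$ is empty before $\m{full}$ holds, and is $W_{f,u}$ from then on. All other predicates are empty, and all constants denote $(1,1)$.

Let $\If_u$ be this trace for $f=h$. Let $\Ff_u$ be the prefix of the trace for $f=g$ that ends when $C=W_{g,u}$. The set $W_{g,u}$ contains the greatest element and is not the whole domain. Therefore $\Ff_u\models\varphi$ and $\If_u\not\models\varphi$. Moreover, if $u$ is a solution, then $\Ff_u\in\m{Pre}(\If_u)$. We say that a sentence $\theta$ \emph{separates} if $\Ff_u\models\theta$ and $\If_u\not\models\theta$ for all $u$ with $|u|\geq 2$.

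\begin{claim}\label{cl:reg}
It is decidable, given $g$, $h$ and $\theta$, whether $\theta$ separates.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:reg}]
We express $\If_u\models\theta$ and $\Ff_u\models\theta$ by monadic second-order (MSO) sentences about the word $u$. This suffices, because MSO formulas on finite words translate effectively into finite automata~\cite{Buchi}.

Consider $\If_u$. Let $w$ be the binary word that lists the characteristic function of $W_{h,u}$ along $\preceq$, so that the positions of $w$ are the elements of the domain. Identify each instant up to the stop with the value of $C$, which is a set of positions. The order of these instants is MSO-definable in $w$. So are all atoms at the instants other than $0$. From the stop on, the trace is constant. Hence $\psi_1\Un\psi_2$ holds at the stop iff $\psi_2$ does, and at earlier instants only witnesses up to the stop need be considered. By induction, the truth of any formula at a non-zero instant is MSO-definable in $w$. As until is strict, so is the truth of $\psi_1\Un\psi_2$ at $0$.

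Thus, at instant $0$, $\theta$ is a first-order sentence over $\preceq_1$, $\preceq_2$, the $L_a$, and finitely many relations that are MSO-definable in $w$. Code an element by a triple $(i,j,r)$, where $i$ is its row and its column is the $r$-th letter of $h(u_j)$. Here $i,j$ are positions of $u$ and $r$ is bounded. Under this coding, $\preceq_1$, $\preceq_2$ and the $L_a$ are definable in $u$. For each remaining relation, take a deterministic automaton that reads $w$ with the arguments marked. Row $i$ of $w$ is the concatenation, over all $j$, of $1^{|h(u_j)|}$ if $j=i$ and of $0^{|h(u_j)|}$ otherwise. So an MSO formula over $u$, with $i$ and the codes of the arguments as parameters, can say that row $i$ takes the automaton from one given state to another: it guesses the state at each $j$. A second formula then expresses acceptance by guessing the state at the start of each row.

The argument for $\Ff_u$ is the same, with $g$ for $h$. Its instants are the sets up to $W_{g,u}$ in the counting order, and all until formulas fail at the last one.
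\end{proof}

Suppose now that $\mathcal S$ is an effective syntax for $\IP\exists$. If the instance has no solution, then, by Claim~\ref{cl:ie}, some $\theta\in\mathcal S$ is equivalent to $\varphi$, and so separates. If it has a solution $u$, then $\Ff_u$ is a prefix of $\If_u$, and no $\IP\exists$ sentence separates. By Claim~\ref{cl:reg}, the unsolvable instances are then r.e., a contradiction. All $\Ff_u$ and $\If_u$ have finite domains, which gives the second statement.
\end{proof}

\section{Semantic Properties and Complexity in Decidable Fragments}\label{sec:dec}

We first decide safety in monodic fragments. We then show that the other properties remain undecidable there, and conclude with temporal description logics.

\subsection{Deciding Safety}

We use the following result of Hodkinson, Kontchakov, Kurucz, Wolter and Zakharyaschev~\cite{HKKWZ}: satisfiability on infinite traces is \ExpSpace-complete for the one-variable, the monadic monodic and the two-variable monodic fragments, both on arbitrary and on finite domains.

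A sentence $\varphi$ is unsafe iff there are infinite traces $\If,\Jf_0,\Jf_1,\dots$ such that
\begin{equation}\label{eq:unsafe}
\If\not\models\varphi,\qquad \Jf_n\models\varphi,\qquad \Jf_n\text{ agrees with }\If\text{ up to instant }n.
\end{equation}
Our aim is to represent this infinite family by a single model of a monodic sentence.

Fix a monodic sentence $\varphi$, and let $\Sigma$ be its set of predicates. Below, $\psi$ ranges over the subformulas $\psi_1\Un\psi_2$ of $\varphi$, and $x$ stands for the free variable of $\psi$, to be ignored if there is none. Put $\delta_\psi=\psi_2\lor(\psi_1\land\psi)$, so that $\psi$ is equivalent to $\Nx\delta_\psi$. A \emph{labelling} is a family $X$ of fresh predicates $X_\psi$, unary if $\psi$ has a free variable and nullary otherwise. The non-temporal formula $\chi^X$ results from $\chi$ by replacing each outermost until subformula $\psi(x)$ by $X_\psi(x)$. In an infinite trace, we say that $X$ is
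\begin{itemize}
\item \emph{exact at $t$} if all sentences $\forall x(X_\psi(x)\leftrightarrow\psi(x))$ hold at $t$;
\item \emph{coherent at $t$} if all sentences $\forall x(X_\psi(x)\leftrightarrow\Nx\delta^X_\psi(x))$ hold at $t$;
\item \emph{fulfilling} if, whenever $X_\psi(d)$ holds, $\psi_2^X(d)$ holds at a later instant.
\end{itemize}
Without mention of $t$, the first two conditions are required at all instants. An exact labelling is coherent and fulfilling.

\begin{lemma}\label{lem:lab}
(1) If $X$ is exact at $m$ and coherent at all $t<m$, then it is exact at all $t\leq m$. (2) If $X$ is coherent and fulfilling, then it is exact.
\end{lemma}

\begin{proof}
Point (1) follows by downward induction on $t$. For (2), we use induction on $\psi$, so that $\psi_i^X$ agrees with $\psi_i$ for $i=1,2$. If $\psi(d)$ holds at $t$, then coherence propagates $X_\psi(d)$ back from a witness to $t$. If $X_\psi(d)$ holds at $t$, take the first $t'>t$ at which $\psi_2(d)$ holds. By coherence, $\psi_1(d)$ holds strictly between $t$ and $t'$.
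\end{proof}

Let the sentence $\m{Coh}(X)$ say that $X$ is coherent. Let $\psi^\circ$ result from $\psi$ by replacing the predicates in $\Sigma$ by fresh copies. The copies describe a second trace on the same domain, which we denote by $\Hf$. For another labelling $Y$, put
\[
\m{Fut}(Y)=\bigwedge_\psi\forall x\,\big((Y_\psi(x)\leftrightarrow\psi^\circ(x))\land\Bp(Y_\psi(x)\leftrightarrow\Nx Y_\psi(x))\big).
\]
Thus $Y$ stores forever the values that the until subformulas take at instant $0$ of $\Hf$. These values depend only on the instants $1,2,\dots$ of $\Hf$.

\begin{proposition}\label{prop:findom}
A monodic sentence $\varphi$ is unsafe on finite domains iff the following sentence holds in an infinite trace with a finite domain:
\[
\neg\varphi\ \land\ \varphi^X\ \land\ \m{Coh}(X)\ \land\ \m{Fut}(Y)\ \land\ \Box\Diamond\bigwedge_\psi\forall x\,(X_\psi(x)\leftrightarrow Y_\psi(x)).
\]
\end{proposition}

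\begin{proof}
$(\Leftarrow)$ Let $\If$ be a model, and let $m$ be one of the infinitely many instants at which $X$ and $Y$ agree. Continue the prefix of $\If$ ending at $m$ by the instants $1,2,\dots$ of $\Hf$. In the resulting trace, $X$ is exact at $m$. By Lemma~\ref{lem:lab}(1), this trace satisfies $\varphi$. So $\If$ violates $\varphi$ and has no bad prefix.

$(\Rightarrow)$ Take traces as in~\eqref{eq:unsafe}, and interpret $X$ exactly in each $\Jf_n$. There are finitely many values that $X$ can take at an instant. By K\"onig's lemma, we can interpret $X$ in $\If$ so that, on each initial segment, it agrees with infinitely many $\Jf_n$. Then $\varphi^X$ and $\m{Coh}(X)$ hold. Some value of $X$ occurs infinitely often in $\If$, and it is the value of $X$ at some instant $t$ of some $\Jf_n$. Let $\Hf$ be the suffix of $\Jf_n$ starting at $t$.
\end{proof}

This reduction fails on arbitrary domains, as Sentence~\eqref{eq:two} shows. The witness of an existential quantifier in $\Jf_n$ may depend on $n$ and disappear in the limit. We therefore add limits of witnesses to the domain, and mark the original elements as \emph{real}. We must then certify that an added element can be turned into a real one at any time. Two more labellings serve this purpose: $Z$ keeps the result compatible with $\neg\varphi$, and $X'$ keeps it compatible with $\varphi$.

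Assume now that $\varphi$ is monadic. For a finite set $\Pi$ of predicates of arity at most $1$, the \emph{$\Pi$-colour} of an element at an instant is the set of unary predicates in $\Pi$ that it satisfies. The \emph{$\Pi$-palette} of the instant consists of the set of colours that occur, the colour of each constant of $\varphi$, and the values of the nullary predicates in $\Pi$. There are finitely many palettes. Since there is no equality, the truth at $d$ of a non-temporal formula over $\Pi$ with one free variable depends only on the colour of $d$ and on the palette.

Take a fresh unary predicate $\m{Real}$ and labellings $X,X',Y,Z$. Put $\Pi=\Sigma\cup Z\cup X'$, and let $\chi^r$ denote $\chi$ with its quantifiers restricted to $\m{Real}$. The sentence $\m{Unsafe}(\varphi)$ states the following.
\begin{itemize}
\item[(U1)] $\m{Real}$ does not change over time, and it holds of all constants of $\varphi$.
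\item[(U2)] $\neg\varphi^r$ holds. At all instants, all real $x$ satisfy $Z_\psi(x)\leftrightarrow\psi^r(x)$ and $X'_\psi(x)\leftrightarrow X_\psi(x)$.
\item[(U3)] $\varphi^X\land\m{Coh}(X)\land\m{Fut}(Y)$ holds. Infinitely often, the $X$-palette equals the $Y$-palette, where $X_\psi$ is identified with $Y_\psi$.
\item[(U4)] $\Bp\forall x\exists y\,\big(\m{Real}(y)\land\bigwedge_{S}((S(x)\leftrightarrow S(y))\land(\Nx S(x)\leftrightarrow\Nx S(y)))\big)$, where $S$ ranges over the unary predicates in $\Pi$.
\end{itemize}
Equality of the two sets of colours in (U3) is expressed by $\forall x\exists y\bigwedge_\psi(X_\psi(x)\leftrightarrow Y_\psi(y))$ and its converse. So $\m{Unsafe}(\varphi)$ is monadic, monodic, and of size polynomial in that of $\varphi$.

\begin{proposition}\label{prop:arb}
A monadic monodic sentence $\varphi$ is unsafe iff $\m{Unsafe}(\varphi)$ is satisfiable on infinite traces.
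\end{proposition}

\begin{proof}
$(\Rightarrow)$ Take traces as in~\eqref{eq:unsafe}, with domain $\Delta$, and interpret $X$ exactly in each $\Jf_n$. Fix a non-principal ultrafilter on $\Nat$, to which ``almost all'' refers. We define a trace $\Mf$ whose elements are all sequences $a=(a_n)_{n\in\Nat}$ over $\Delta$. The real elements are the constant sequences, which we identify with the elements of $\Delta$. Constants are interpreted as in $\If$.

For $S\in\Sigma\cup X$, let $S(a)$ hold at $t$ iff, for almost all $n$, $S(a_n)$ holds at $t$ in $\Jf_n$. Nullary predicates are treated in the same way. On $\Sigma$, the real part of $\Mf$ is then $\If$. Define $Z$ and $X'$ on the real elements as (U2) prescribes. For unary $S\in Z\cup X'$, extend this by letting $S(a)$ hold at $t$ iff $S(a_n)$ does for almost all $n$. Conditions (U1) and (U2) hold. At any two consecutive instants, $a$ has the same $\Pi$-colours as the real element $a_n$ for almost all $n$. This gives (U4).

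Fix $t$. Almost all $\Jf_n$ have the same $(\Sigma\cup X)$-palette at $t$, and this is also the palette of $\Mf$ at $t$. Indeed, the colour of $a$ is that of $a_n$ in $\Jf_n$ for almost all $n$. Conversely, a colour that occurs in almost all $\Jf_n$ is realised by a sequence of witnesses. It follows that $\Mf$ inherits $\varphi^X$ and $\m{Coh}(X)$ from the $\Jf_n$.

Some $X$-palette occurs infinitely often in $\Mf$. It is the $X$-palette of some $\Jf_n$ at some $t$. Let $\Hf$ be the suffix of $\Jf_n$ starting at $t$. Pull back both $\Mf$ and $\Hf$ to the product of their domains, interpret the copies of $\Sigma$ as in $\Hf$, and define $Y$ by $\m{Fut}(Y)$. The result satisfies (U1)--(U4).

$(\Leftarrow)$ Let $\Mf$ be a model of $\m{Unsafe}(\varphi)$ with a countable domain $\Delta$, and let $\Mf^r$ be its restriction to the real elements. By (U4), for each $d\in\Delta$ and $n\in\Nat$ there is a real element $e(d,n)$ with the same $\Pi$-colour as $d$ at $n$. If $d$ is real, we take $e(d,n)=d$.

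Define a trace $\If$ over $\Pi$ with domain $\Delta\times\Nat$. The element $(d,n)$ has the colours of $d$ up to instant $n$, and those of $e(d,n)$ from $n$ on. Nullary predicates are as in $\Mf$, and a constant that denotes $d$ in $\Mf$ denotes $(d,0)$. By (U4), we have:
\begin{itemize}
\item[$(*)$] at any two consecutive instants, each element of $\If$ has the same $\Pi$-colours as a single real element of $\Mf$.
\end{itemize}
Since every real element is copied in full, $\If$ and $\Mf^r$ have the same $\Pi$-palettes.

\begin{claim}\label{cl:viol}
$\If\not\models\varphi$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:viol}]
By (U2), $Z$ is exact in $\Mf^r$. By $(*)$, it is thus coherent in $\If$. Suppose that $Z_\psi$ holds of $(d,n)$ at some instant and that $\psi_2^Z$ never holds of it afterwards. By coherence, $Z_\psi$ then holds of $(d,n)$ forever. So, from some instant on, $e(d,n)$ always satisfies $Z_\psi\land\neg\psi^Z_2$ in $\Mf^r$, which contradicts exactness. Hence $Z$ is fulfilling in $\If$, and exact by Lemma~\ref{lem:lab}(2). By (U2), $\varphi^Z$ fails at instant $0$ of $\Mf^r$. It therefore fails at instant $0$ of $\If$.
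\end{proof}

\begin{claim}\label{cl:nobad}
$\If$ has no bad prefix for $\varphi$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:nobad}]
Let $m$ be one of the infinitely many instants at which the $X$-palette and the $Y$-palette of $\Mf$ agree. We interpret $X$ at the instants $0,\dots,m$ of $\If$. If $n\geq m$, then $(d,n)$ receives the $X$-colours of $d$. If $n<m$, it receives its own $X'$-colours. The nullary $X_\psi$ are as in $\Mf$.

At any two consecutive instants up to $m$, each element of $\If$ now has the same $(\Sigma\cup X)$-colours as a single element of $\Mf$. For $n\geq m$, this element is $d$. For $n<m$, it is given by $(*)$, since $X'$ agrees with $X$ on real elements. For the same reason, the constants have their colours from $\Mf$. Every colour of $\Mf$ is taken by infinitely many elements $(d,n)$ with $n\geq m$. So $\If$ and $\Mf$ have the same $(\Sigma\cup X)$-palettes up to $m$. By (U3), $\varphi^X$ holds at instant $0$ of $\If$, and $X$ is coherent at all $t<m$.

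At $m$, the $X$-palette of $\If$ is the $Y$-palette of $\Mf$, and each of its colours is taken infinitely often. As $\Delta$ is countable, there is a surjection $\pi\colon\Delta\times\Nat\to\Delta$ that respects the constants of $\varphi$ and sends each element to one whose $Y$-colour is its $X$-colour at $m$. Continue the prefix of $\If$ ending at $m$ by the pullback along $\pi$ of the instants $1,2,\dots$ of $\Hf$. In the resulting trace, $\psi(a)$ holds at $m$ iff $\psi(\pi(a))$ holds at instant $0$ of $\Hf$. By $\m{Fut}(Y)$ and the choice of $\pi$, this is the case iff $X_\psi(a)$ holds at $m$. So $X$ is exact at $m$, and the trace satisfies $\varphi$ by Lemma~\ref{lem:lab}(1).
\end{proof}

By the two claims, $\varphi$ is unsafe.
\end{proof}

\begin{theorem}\label{thm:safe}
Safety and co-safety are \ExpSpace-complete for the one-variable and the monadic monodic fragments. On finite domains, they are \ExpSpace-complete for these and for the two-variable monodic fragment.
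\end{theorem}

\begin{proof}
For the lower bounds, let $\chi$ be a one-variable sentence and $p$ a fresh nullary predicate. If $\chi$ is unsatisfiable, then $\chi\land\Diamond p$ is safe. Otherwise, a model of $\chi$ in which $p$ never holds violates $\chi\land\Diamond p$ and has no bad prefix.

On finite domains, the upper bounds follow from Proposition~\ref{prop:findom}, whose sentence has polynomial size and lies in the same fragment as $\varphi$. For monadic monodic sentences on arbitrary domains, they follow from Proposition~\ref{prop:arb}.

A one-variable sentence $\varphi$ may also contain atoms of higher arity, such as $S(x,c)$. Let $\varphi'$ result from replacing each atom $\alpha$ by a fresh predicate $S_\alpha$, unary if $\alpha$ contains $x$ and nullary otherwise. Let $\kappa$ say that, at all instants, any two instances of these predicates at constants of $\varphi$ agree whenever the corresponding ground atoms are identical. In~\eqref{eq:unsafe}, a pullback lets us assume that distinct constants denote distinct elements. Traces for $\varphi$ then correspond to the models of $\kappa$. Since $\kappa$ is safe, $\varphi$ is safe iff the monadic sentence $\varphi'\land\kappa$ is.
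\end{proof}

In particular, the safe monadic monodic sentences form a decidable set, so the bound of two free variables in Proposition~\ref{prop:safety} is optimal.

\subsection{Undecidability of the Trace Properties}

Being a bad prefix is inherited by all longer prefixes, and this allowed us to look only at selected instants $m$. The property $\IP\forall$ instead tests each prefix separately, and we can use these tests to check the rows of a tiling.

\begin{theorem}\label{thm:undec}
For each of liveness, $\FP\exists$, $\FP\forall$, $\IP\exists$ and $\IP\forall$, the constant-free monadic one-variable sentences with that property are not r.e. The same holds on finite domains.
\end{theorem}

\begin{proof}
A \emph{tile system} consists of a finite set $T$, relations $\m{Hor},\m{Ver}\subseteq T^2$, sets $T_l,T_r\subseteq T$, and tiles $b,f\in T$. A \emph{row} is a word over $T$ that starts in $T_l$, ends in $T_r$, and has all adjacent pairs in $\m{Hor}$. A \emph{stack} is a sequence $r_0,r_1,\dots$ of at least two words of equal length such that $r_0\in b^+$, all other words are rows, and consecutive words are related by $\m{Ver}$ at each position.

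Consider a deterministic Turing machine that, on empty input, either halts or visits infinitely many cells. The usual encoding by tiles~\cite{Boas} gives a system whose stacks list the configurations of the machine within a fixed amount of space, a halting configuration being followed by rows in $f^+$. The machine then halts iff there is an infinite stack, and also iff there is a finite stack that ends in $f^+$. The non-halting machines are not r.e.

We use a nullary predicate $\#$ and unary predicates $A$ and $B_t$, for $t\in T$. Let $\ell$ be the first instant at which $\#$ holds. For $i\leq\ell\leq n$, let $T(i,n)$ be the set of tiles $t$ such that some element satisfies $A$ at $i$ and $B_t$ at $n$. An instant $n>\ell$ is \emph{correct} if
\begin{itemize}
\item the sets $T(0,n),\dots,T(\ell,n)$ are non-empty, and every choice of one tile from each is a row;
\item $T(i,n-1)\times T(i,n)\subseteq\m{Ver}$ for all $i\leq\ell$.
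\end{itemize}
Put $\m{Start}=\neg\#\Up(\#\land\forall xB_b(x))$ and $\m{end}=\forall xB_f(x)$. If $\m{Start}$ holds, then any finite or infinite run of correct instants $\ell+1,\ell+2,\dots$ yields a stack. If $\m{end}$ holds at its last instant, the stack can be taken to end in $f^+$. Conversely, a stack of words of length $\ell+1$ is encoded on the domain $[0,\ell]$: let $\#$ hold at $\ell$, let $A$ be $\{i\}$ at $i\leq\ell$, and let $B_t$ at $\ell+j$ be the set of positions of $t$ in $r_j$.

Suppose that formulas $\xi_t(x)$ and $\xi'_t(x)$ define, at each instant up to $\ell$, the values of $B_t$ at $n-1$ and at $n$, respectively. Then $t\in T(i,n)$ iff the sentence $\exists x(A(x)\land\xi'_t(x))$ holds at $i$, and likewise for $n-1$ and $\xi_t$. Correctness of $n$ is a condition on the values of these sentences at $0$, at $\ell$, and at adjacent instants in between. So it is expressed by an LTL combination $\m{Corr}(\xi,\xi')$ of these sentences and $\#$.

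\emph{Infinite trace properties.} Take $\xi_t=\Dp(\Nx\last\land B_t(x))$ and $\xi'_t=\Dp(\last\land B_t(x))$, and let
\[
\varphi=\Bp\neg\#\ \lor\ \big(\Dp\last\land\m{Start}\land(\Dp(\#\land\neg\last)\to\m{Corr}(\xi,\xi'))\big).
\]
An infinite trace without $\#$ satisfies $\varphi$, and so do all its prefixes. An infinite trace with $\#$ violates $\varphi$. All its prefixes satisfy $\varphi$ iff $\m{Start}$ holds and all $n>\ell$ are correct. Hence $\varphi$ is $\IP\forall$ iff there is no infinite stack.

\emph{Liveness and finite trace properties.} With fresh unary predicates, take $\zeta_t=\Diamond\Box E_t(x)$ and $\zeta'_t=\Diamond\Box E'_t(x)$. On infinite traces, these formulas define sets that do not depend on the instant, and an extension of a finite trace can give them arbitrary values. Define
\begin{align*}
\m{same}&=\textstyle\bigwedge_t\forall x\,\big((B_t(x)\leftrightarrow\zeta_t)\land(\Nx B_t(x)\leftrightarrow\zeta'_t)\big),\\
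\m{Done}&=\neg\#\Up(\#\land\Diamond\m{end}),\\
\m{Pick}&=\neg\#\Up\big(\#\land(\m{same}\lor(\neg\m{end}\Un(\neg\m{end}\land\m{same})))\big),\\
\lambda&=\neg(\m{Start}\land\m{Done})\ \lor\ (\m{Pick}\land\neg\m{Corr}(\zeta,\zeta')).
\end{align*}
A finite trace that violates $\m{Start}\land\m{Done}$ extends to a model of $\lambda$, by leaving all predicates empty from then on. In any other finite trace, let $k$ be the first instant after $\ell$ at which $\m{end}$ holds. In an extension, $\m{Pick}$ says that $\zeta$ and $\zeta'$ define the values of the $B_t$ at $n-1$ and $n$, for some $n\in(\ell,k]$. So the finite trace is a bad prefix iff all these $n$ are correct. Hence $\lambda$ is live iff no finite stack ends in $f^+$. As in Proposition~\ref{prop:fin}, this holds iff $\Dp\last\lor\lambda$ is $\FP\exists$.

Negation gives the results for $\IP\exists$ and $\FP\forall$. Stacks are encoded on finite domains, which gives the second statement.
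\end{proof}

Equivalence of monodic sentences is r.e.\ on infinite traces~\cite{WZ}. By the reduction in~\cite[Section~4.1]{AMO}, which preserves monodicity, it is also r.e.\ on finite traces. We thus obtain a counterpart of Theorem~\ref{thm:main} within the monodic fragment.

\begin{corollary}
For each property in Theorem~\ref{thm:undec}, no r.e.\ set of monodic sentences with the property contains an equivalent of every one-variable sentence with the property.
\end{corollary}

\subsection{Temporal Description Logics}\label{sec:dl}

Concepts of $\TALC$ are built from concept names by Boolean operators, restrictions $\exists R.C$, and until. Role names $R$ may change freely over time. A formula \emph{restricted to global concept inclusions} (CIs) has the form $\Bp\mathcal T\land\chi$, where $\mathcal T$ is a conjunction of CIs $C\sqsubseteq D$ and $\chi$ is a temporal combination of assertions. Satisfiability of such formulas is \ExpTime-complete on infinite traces~\cite{LWZ}, and on traces whose length is bounded by a number given in binary~\cite{AMO}. The case of arbitrary finite traces is left open in~\cite[Section~5.4]{AMO}. It has a higher complexity, because the last instant synchronises all elements of the domain.

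\begin{theorem}\label{thm:dl}
Satisfiability on finite traces of $\TALC$ formulas restricted to global CIs is \ExpSpace-complete. The lower bound holds with one assertion and with $\Nx$ as the only temporal operator in concepts.
\end{theorem}

\begin{proof}
The upper bound holds for all of $\TALC$~\cite[Section~5.4]{AMO}. For the lower bound, fix a deterministic exponential-space machine with an \ExpSpace-complete language. For a given input, write its configurations as maps $c_s\colon\mathbb Z_{2^n}\to\Lambda$, where $n$ is polynomial and $\Lambda$ is a fixed alphabet. There is a fixed function $\rho$ with $c_{s+1}(i)=\rho(c_s(i-1),c_s(i),c_s(i+1))$. The input is accepted iff a symbol $\m{acc}$ occurs in some $c_s$.

Concept names $B_0,\dots,B_{n-1}$ give each element an \emph{address} in $\mathbb Z_{2^n}$. The CIs $\Nx B_j\sqsubseteq B_j$ and $\Nx\neg B_j\sqsubseteq\neg B_j$ keep addresses constant over time. The usual counter CIs make the address increase by one along a role $R_+$ and decrease by one along a role $R_-$. For $a\in\Lambda$, let the Boolean concept $\m{Init}_a$ describe the addresses $i$ with $c_0(i)=a$. It has polynomial size, since all but polynomially many cells are blank. With concept names $S_a$, we add
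\[
S_a\sqcap\neg\Nx\top\sqsubseteq\m{Init}_a,\qquad
S_a\sqcap\Nx\top\sqsubseteq\bigsqcup_{\rho(a_1,a_2,a_3)=a}\big(\exists R_-.\Nx S_{a_1}\sqcap\Nx S_{a_2}\sqcap\exists R_+.\Nx S_{a_3}\big).
\]
Let $\mathcal T$ be the conjunction of all these CIs, and consider $\Bp\mathcal T\land S_{\m{acc}}(o)$.

Take a model with instants $0,\dots,l$. By induction on $s$, if an element with address $i$ belongs to $S_a$ at instant $l-s$, then $c_s(i)=a$. So $\m{acc}$ occurs in $c_l$. Conversely, suppose that $c_l(i)=\m{acc}$. Take the domain $\mathbb Z_{2^n}$, with each element as its own address, and let $R_+$ and $R_-$ be successor and predecessor. Interpret $S_a$ at $l-s$ by $c_s^{-1}(a)$, and $o$ by $i$. This is a model with instants $0,\dots,l$.
\end{proof}

\section{Applications}\label{sec:app}

We describe two consequences for runtime verification.

\subsection{Monitors and Past Formulas}

A \emph{monitor} for $\varphi$ is an algorithm that reads, instant by instant, a trace with domain $\Nat$ and finite relations, and eventually raises an alarm iff the trace violates $\varphi$. It need not do so at the first bad prefix. In LTL, each safe formula has a finite-state monitor and is equivalent to some $\Bp\pi$, with $\pi$ a past formula~\cite{LPZ}. In the first-order case, safety gives neither.

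\begin{corollary}
There is a safe monadic sentence that has no monitor and is not equivalent to $\Bp\pi$ for any first-order past sentence $\pi$.
\end{corollary}

\begin{proof}
By (H3), some $\eta$ has a unique solution $K$ that is not computable. As in Proposition~\ref{prop:safety}, $\varphi_\eta$ is safe. Running a monitor on the traces $\Cf_X$ would give a computable binary tree whose only infinite branch is $K$, which is impossible. A sentence $\Bp\pi$ would give such a tree as well. Indeed, $\pi$ can be evaluated effectively on a prefix of $\Cf_X$, where all but finitely many elements satisfy no predicate.
\end{proof}

\subsection{Anticipation}

A sentence satisfies the maxim of \emph{anticipation}~\cite{BLS,AMO} if, whenever all extensions of a finite trace give it the same truth value, the finite trace gives it that value too. The sentence $\Dp\last\lor\lambda$ in the proof of Theorem~\ref{thm:undec} holds on all finite traces. So it satisfies anticipation iff $\lambda$ is live.

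\begin{corollary}
The one-variable sentences that satisfy anticipation are not r.e.
\end{corollary}

\section{Conclusion}\label{sec:con}

We have shown that every grammar for safety, co-safety, liveness, or one of the four trace properties of~\cite{AMO} is incomplete in first-order temporal logic. For safety of monadic sentences, monodicity marks the border: with two free variables under temporal operators there is no effective syntax, while with one, safety can be decided at the cost of a satisfiability test. The other properties are undecidable already with a single variable. We have also shown that $\TALC$ with global CIs is \ExpSpace-complete on finite traces.

Two questions remain open. The first is whether safety is decidable for two-variable monodic sentences on arbitrary domains. Proposition~\ref{prop:arb} does not apply there, since the binary relations at one instant must be compatible with all the traces $\Jf_n$ at once. The second is whether safety has an effective syntax in the full logic on finite domains, where the argument of Section~\ref{sec:nosafe} is not available.

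\begin{thebibliography}{99}\small

\bibitem{AHV} S.~Abiteboul, L.~Herr, and J.~Van den Bussche. Temporal connectives versus explicit timestamps to query temporal databases. \emph{J. Comput. Syst. Sci.} 58(1), 1999.

\bibitem{AG} N.~Alechina and Y.~Gurevich. Syntax vs.\ semantics on finite structures. In \emph{Structures in Logic and Computer Science}, LNCS 1261, 1997.

\bibitem{AS} B.~Alpern and F.~B. Schneider. Defining liveness. \emph{Inf. Process. Lett.} 21(4), 1985.

\bibitem{AMO} A.~Artale, A.~Mazzullo, and A.~Ozaki. First-order temporal logic on finite traces: Semantic properties, decidable fragments, and applications. arXiv preprint, February 2022.

\bibitem{BKMZ} D.~Basin, F.~Klaedtke, S.~M\"uller, and E.~Z\u{a}linescu. Monitoring metric first-order temporal properties. \emph{J. ACM} 62(2), 2015.

\bibitem{BLS} A.~Bauer, M.~Leucker, and C.~Schallhart. Comparing LTL semantics for runtime verification. \emph{J. Log. Comput.} 20(3), 2010.

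\bibitem{Buchi} J.~R. B\"uchi. Weak second-order arithmetic and finite automata. \emph{Z. Math. Logik Grundlag. Math.} 6, 1960.

\bibitem{CDMP} D.~Calvanese, G.~De Giacomo, M.~Montali, and F.~Patrizi. Verification and monitoring for first-order LTL with persistence-preserving quantification over finite and infinite traces. In \emph{IJCAI}, 2022.

\bibitem{CMP} E.~Chang, Z.~Manna, and A.~Pnueli. Characterization of temporal property classes. In \emph{ICALP}, 1992.

\bibitem{CN} J.~Chomicki and D.~Niwi\'nski. On the feasibility of checking temporal integrity constraints. \emph{J. Comput. Syst. Sci.} 51(3), 1995.

\bibitem{CGGMT} A.~Cimatti, L.~Geatti, N.~Gigante, A.~Montanari, and S.~Tonetta. A first-order logic characterization of safety and co-safety languages. \emph{Log. Methods Comput. Sci.} 19(3), 2023.

\bibitem{DS} A.~Dawar and A.~Sankaran. Extension preservation in the finite and prefix classes of first order logic. In \emph{CSL}, 2021. arXiv:2007.05459.

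\bibitem{Boas} P.~van Emde Boas. The convenience of tilings. In \emph{Complexity, Logic, and Recursion Theory}. Marcel Dekker, 1997.

\bibitem{HKKWZ} I.~Hodkinson, R.~Kontchakov, A.~Kurucz, F.~Wolter, and M.~Zakharyaschev. On the computational complexity of decidable fragments of first-order linear temporal logics. In \emph{TIME-ICTL}, 2003.

\bibitem{HWZ} I.~Hodkinson, F.~Wolter, and M.~Zakharyaschev. Decidable fragments of first-order temporal logics. \emph{Ann. Pure Appl. Logic} 106, 2000.

\bibitem{Imm} N.~Immerman. \emph{Descriptive Complexity}. Springer, 1999.

\bibitem{JS} P.~Jan\v{c}ar and Z.~Sawa. A note on emptiness for alternating finite automata with a one-letter alphabet. \emph{Inf. Process. Lett.} 104(5), 2007.

\bibitem{LPZ} O.~Lichtenstein, A.~Pnueli, and L.~Zuck. The glory of the past. In \emph{Logics of Programs}, LNCS 193, 1985.

\bibitem{Louveau} A.~Louveau. A separation theorem for $\Sigma^1_1$ sets. \emph{Trans. Amer. Math. Soc.} 260(2), 1980.

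\bibitem{LWZ} C.~Lutz, F.~Wolter, and M.~Zakharyaschev. Temporal description logics: A survey. In \emph{TIME}, 2008.

\bibitem{Post} E.~L. Post. A variant of a recursively unsolvable problem. \emph{Bull. Amer. Math. Soc.} 52, 1946.

\bibitem{Rosu} G.~Ro\c{s}u. On safety properties and their monitoring. \emph{Sci. Ann. Comput. Sci.} 22, 2012.

\bibitem{Sacks} G.~E. Sacks. \emph{Higher Recursion Theory}. Springer, 1990.

\bibitem{Sistla} A.~P. Sistla. Safety, liveness and fairness in temporal logic. \emph{Formal Aspects Comput.} 6(5), 1994.

\bibitem{ST} A.~P. Stolboushkin and M.~A. Taitslin. Finite queries do not have effective syntax. \emph{Inf. Comput.} 153(1), 1999.

\bibitem{WZ} F.~Wolter and M.~Zakharyaschev. Axiomatizing the monodic fragment of first-order temporal logic. \emph{Ann. Pure Appl. Logic} 118, 2002.

\end{thebibliography}

\end{document}
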